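# Optimal Lichnerowicz–Obata theorems for H-type and totally geodesic foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a compact H-type foliation with horizontal rank $n$, vertical rank $m$ and horizontal Ricci curvature at least $\rho>0$, the best known bound for the first eigenvalue of the sub-Laplacian is $n\rho/(n+3m-1)$. It is sharp for $m=1,3$. For every other $m$ we replace it by $2n\rho/(n+8m-8)$, which is attained by infinite families that are not spheres. The main step shows that positive Ricci curvature forces an H-type foliation with $m\ge2$ to carry a parallel horizontal Clifford structure. We also prove the Baudoin–Kim sphere theorem without the H-type and transverse symmetry hypotheses: the extremals are exactly the complex, quaternionic and octonionic Hopf fibrations.

## 1. Introduction

### Setting

Throughout, $(M,g)$ is compact and connected, and carries a Riemannian foliation with bundle-like metric and totally geodesic leaves. The tangent bundle $V$ of the leaves has rank $m\ge1$. Its orthogonal complement $H$ has rank $n$ and is bracket generating. The manifolds with *transverse symmetries* of [BK] are the special case in which $V$ is spanned by a Lie algebra of sub-Riemannian Killing fields.

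Let $\nabla$ be the Bott connection: the metric connection preserving $H$ and $V$ with torsion $T(A,B)=-[A_H,B_H]_V$. Let $R$ be its curvature. The letters $X,Y$ denote horizontal vectors and $U,W,Z$ vertical ones. We use orthonormal frames $(e_i)$ of $H$ and $(Z_a)$ of $V$. Endomorphisms carry the Hilbert–Schmidt inner product, and $\{\cdot,\cdot\}$ is the anticommutator. Put
$$\langle J_ZX,Y\rangle=\langle Z,T(X,Y)\rangle,\qquad J_a=J_{Z_a},$$
$$\operatorname{Ric}X=\sum_iR(X,e_i)e_i,\qquad \delta(X,Z)=\sum_i\langle(\nabla_{e_i}J)_ZX,e_i\rangle .$$

The foliation is *Yang–Mills* if $\delta=0$, and of *H-type* if $J_Z^2=-|Z|^2$ for all $Z$. The sub-Laplacian $L$ is the divergence of the horizontal gradient, and $\lambda_1$ is the first nonzero eigenvalue of $-L$.

We say that $M$ *is a Hopf fibration* if, after multiplying $g|_H$ and $g|_V$ by positive constants, it is the unit sphere foliated by the fibres of
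$$S^{2k+1}\to\mathbb{CP}^k,\qquad S^{4k+3}\to\mathbb{HP}^k,\qquad\text{or}\qquad S^{15}\to S^8.$$

### Previous results

Suppose that, for constants $\rho_1,\rho_2,\kappa>0$ and $\beta\ge0$,
$$\operatorname{Ric}\ge\rho_1,\quad \sum_a|J_aX|^2\le\kappa|X|^2,\quad |J_Z|^2\ge\rho_2|Z|^2,\quad|\delta(X,Z)|\le\beta|X||Z|.\tag{1.1}$$
For $\beta=0$, Baudoin and Kim [BK] proved, under transverse symmetries, that
$$\lambda_1\ge\frac{\rho_1}{1-\frac1n+\frac{3\kappa}{\rho_2}}.\tag{1.2}$$
Baudoin [B, Theorem 4.9] removed the symmetry assumption. Berge and Grong [BG] allowed $\beta>0$. In our setting their estimate reads
$$\rho_1\le\frac{n-1}{n}\lambda_1+\frac{(s+\beta)(3s+\beta)}{\rho_2},\qquad s=\sqrt{\kappa\lambda_1},\tag{1.3}$$
which is (1.2) when $\beta=0$. Estimates for more general foliations, obtained from curvature-dimension inequalities, are in [BY].

Baudoin, Grong, Rizzi and Vega-Molino [BGRV] showed that H-type foliations are Yang–Mills. Hence every H-type foliation with $\operatorname{Ric}\ge\rho>0$ satisfies
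$$\lambda_1\ge\frac{n\rho}{n+3m-1}.\tag{1.4}$$

The main theorem of [BK] is (1.4) for H-type manifolds with transverse symmetries, together with the statement that equality then forces a complex or quaternionic Hopf fibration. Further sharp results in CR and quaternionic contact geometry, where $m=1$ or $3$, are in [LW, IPV, NS].

### New results

**Theorem A.** *Let $M$ be of H-type with $m\notin\{1,3\}$ and $\operatorname{Ric}\ge\rho>0$. Then*
$$\lambda_1\ge\frac{2n\rho}{n+8(m-1)}.\tag{1.5}$$
*Equality holds, with $\rho$ the Einstein constant, for:*

- *the twistor fibration of every Wolf space ($m=2$, $n=4k$);*
- *the $S^4$-bundle $Sp(k+2)/(Sp(k)\times Spin(4))$ over $Sp(k+2)/(Sp(k)\times Sp(2))$ ($m=4$, $n=8k$);*
- *the fibration $S^{15}\to S^8$ ($m=7$, $n=8$);*
- *the fibration $F_4/Spin(8)\to\mathbb{OP}^2$ ($m=8$, $n=16$).*

*If $m$ is odd, equality holds only for the octonionic Hopf fibration.*

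The bound (1.5) exceeds (1.4) exactly when $n>2m-6$. Since $H$ is a Clifford module, $n\ge\max(m+1,2^{\lfloor m/2\rfloor})$. So the improvement is strict unless $(n,m)=(8,7)$. Thus Theorem A improves (1.4) for every pair $(n,m)$ not realized by a Hopf fibration. For $m=2$ and $m=4$ it is optimal for every possible $n$, and the ratio of the two bounds tends to $2$ as $n\to\infty$. For even $m$ we do not claim that the list of equality cases is complete.

Theorem A rests on a structure theorem.

**Theorem B.** *Let $M$ be of H-type with $m\ge2$ and $\operatorname{Ric}>0$. Then there is a constant $c>0$ such that the leaves have constant curvature $c^2$ and*
$$\nabla_XJ=0,\qquad(\nabla_ZJ)_W=-c\,\big(J_ZJ_W+\langle Z,W\rangle\big).\tag{1.6}$$

Condition (1.6) is the *parallel horizontal Clifford structure* of [BGRV]. There it is a hypothesis, under which the simply connected submersions are classified using [MS]. Theorem B shows that it is automatic in positive Ricci curvature.

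Under transverse symmetries the leaves are covered by a Lie group, so Theorem B leaves only $m\in\{1,3\}$. The main theorem of [BK] therefore applies only in these two ranks. Our last result removes both of its structural hypotheses.

**Theorem C.** *Assume only (1.1). If equality holds in (1.3), then $\beta=0$ and $M$ is a Hopf fibration. Conversely, every Hopf fibration, with its optimal constants, gives equality. In particular, equality in (1.2), or in (1.4), characterizes the Hopf fibrations.*

## 2. Structure equations

Write $\Omega_{Z,W}=(\nabla_ZJ)_W$. Vertical arguments are frozen under differentiation: $\nabla_XJ_Z$ means $(\nabla_XJ)_Z$, and likewise for $\Omega$ and for products. We use the Ricci identity
$$\nabla^2_{A,B}-\nabla^2_{B,A}=R(A,B)-\nabla_{T(A,B)}.$$
Since $T(T(\cdot,\cdot),\cdot)=0$, the Bianchi identities are
$$\mathfrak S\,R(A,B)C=\mathfrak S\,(\nabla_AT)(B,C),\qquad \mathfrak S\,\big[(\nabla_AR)(B,C)+R(T(A,B),C)\big]=0,$$
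where $\mathfrak S$ is the cyclic sum.

Split the first identity into horizontal and vertical parts. It gives $R(Z,X)Y=R(Z,Y)X$ and $R(X,Z)W=R(X,W)Z$. A trilinear form that is symmetric in its first two arguments and skew in its last two vanishes, so
$$R(X,Z)=0.\tag{2.1}$$
The first identity also gives
$$\mathfrak S\,R(X,Y)Y'=0,\qquad\langle R(X,Y)Z,W\rangle=\langle\Omega_{Z,W}X,Y\rangle .\tag{2.2}$$
In particular $\operatorname{Ric}$ is symmetric and $\Omega_{Z,W}=-\Omega_{W,Z}$. Finally, it gives
$$\mathfrak S\,\langle(\nabla_XI)Y,Y'\rangle=0\tag{2.3}$$
for $I=J_Z$.

Now let the second identity act on $V$, and let $R^V$ be the curvature tensor of the leaves. Three horizontal arguments give (2.3) for $I=\Omega_{Z,W}$. The triples $(X,Z,W)$ and $(U,X,Y)$ give, respectively,
$$\nabla_XR^V=0,\qquad(\nabla_U\Omega)_{Z,W}=J_{R(Z,W)U}.\tag{2.4}$$
By Chow's theorem any two points are joined by a horizontal curve. Hence **the tensors $R^V_x$, $x\in M$, are all isometric to one another.**

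By (2.2), the Ricci identity for $J$ reads
$$(\nabla^2_{X,Y}-\nabla^2_{Y,X})J_W=[R(X,Y),J_W]-\sum_a\langle\Omega_{W,Z_a}X,Y\rangle J_a+\sum_a\langle J_aX,Y\rangle\Omega_{W,Z_a}.\tag{2.5}$$

## 3. Proof of Theorem B

In this section $M$ is of H-type and $m\ge2$.

### 3.1. Algebraic consequences

Differentiating $\{J_W,J_U\}=-2\langle W,U\rangle$ along $Z$ gives
$$\{\Omega_{Z,W},J_U\}+\{\Omega_{Z,U},J_W\}=0.\tag{3.1}$$
So $\{\Omega_{Z,W},J_U\}$ is alternating in $Z,W,U$, and $\Omega_{Z,W}$ anticommutes with $J_Z$ and $J_W$. Differentiate $\{\Omega_{Z,W},J_Z\}=0$ along $U$ and use (2.4):
$$\{\Omega_{Z,W},\Omega_{Z,U}\}=-2\langle R(Z,W)U,Z\rangle.\tag{3.2}$$
Thus $\Omega_{Z,W}^2=-\sec(Z,W)$ for orthonormal $Z,W$, and the leaves have $\sec\ge0$.

**Lemma 1.** *Let $Z,W$ be orthonormal. Let $I=J_Z$, or let $I=\sec(Z,W)^{-1/2}\Omega_{Z,W}$ where $\sec(Z,W)>0$. Then*
$$\nabla_{IX}I=(\nabla_XI)I,\qquad\sum_i(\nabla_{e_i}I)e_i=0.$$

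*Proof.* This is the usual almost Kähler argument. By (2.4), $\sec(Z,W)$ has zero horizontal derivative. So in both cases $\nabla_XI$ is skew and anticommutes with $I$, and (2.3) holds. The form
$$\big\langle\big(\nabla_XI+(\nabla_{IX}I)I\big)Y,Y'\big\rangle$$
is therefore skew in $Y,Y'$. Adding (2.3) at $(X,Y,Y')$ and at $(IX,IY,Y')$ shows that it is symmetric in $X,Y$. Hence it vanishes, which is the first identity. Replacing $e_i$ by $Ie_i$ in the sum then shows that the sum equals its negative. ∎

### 3.2. A formula for partial traces of Ric

Fix an orthonormal pair $Z,W$ and put
$$I_1=J_Z,\qquad I_2=J_W,\qquad Q=\sum_iR(e_i,I_1e_i)|_H,$$
$$\theta=\sum_a\langle\Omega_{Z,W},J_a\rangle Z_a,\qquad N_U=J_ZJ_U\Omega_{Z,U}.$$

We contract (2.5) in two ways. When $\nabla_XJ=0$, these are the contractions used to prove that quaternion-Kähler and Clifford structures are Einstein [MS]; see also [BMLV, §5]. Here we keep the derivative terms.

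By (2.2), $\sum_iR(e_i,Y)I_1e_i=\frac12QY$. Define $FY=\sum_i(\nabla^2_{e_i,Y}I_1)e_i$. Take (2.5) for $J_Z$ with $X=e_i$, apply it to $e_i$, and sum. Lemma 1 gives
$$F=\tfrac12Q+I_1\operatorname{Ric}+2\sum_aJ_a\Omega_{Z,Z_a}.\tag{3.3}$$
Next sum (2.5) over $(X,Y)=(e_i,I_1e_i)$. Since $\langle\Omega_{Z,W},J_U\rangle$ is alternating by (3.1),
$$2\sum_i\nabla^2_{e_i,I_1e_i}I_2=[Q,I_2]-J_\theta-n\,\Omega_{Z,W}.\tag{3.4}$$

**Lemma 2.** *Let $\Pi$ be a field of symmetric endomorphisms of $H$, depending polynomially on $(Z,W)$ and commuting with $I_1$ and $I_2$. Then*
$$\langle\operatorname{Ric},\Pi\rangle=\mathcal A(\Pi)+\mathcal D(\Pi)+\sum_i\langle\nabla_{e_i}\xi,e_i\rangle,$$
*where*
$$\mathcal A(\Pi)=-\tfrac14\langle J_\theta+n\Omega_{Z,W},I_1I_2\Pi\rangle+2\sum_a\operatorname{tr}(\Pi N_{Z_a}),$$
$$\mathcal D(\Pi)=-\tfrac12\sum_i\langle\nabla_{e_i}I_1,\nabla_{e_i}(I_1\Pi)\rangle+\tfrac12\sum_i\langle\nabla_{I_1e_i}I_2,\nabla_{e_i}(I_1I_2\Pi)\rangle,$$
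$$\xi=\tfrac12\sum_i\big(\langle\nabla_{e_i}I_1,I_1\Pi\rangle-\langle\nabla_{I_1e_i}I_2,I_1I_2\Pi\rangle\big)e_i .$$

*Proof.* The divergence of (2.3) gives $F-F^*=\sum_i\nabla^2_{e_i,e_i}I_1$. Pairing (3.3) with the skew endomorphism $I_1\Pi$ therefore gives
$$\langle\operatorname{Ric},\Pi\rangle=-\tfrac12\langle Q,I_1\Pi\rangle+2\sum_a\operatorname{tr}(\Pi N_{Z_a})+\tfrac12\sum_i\langle\nabla^2_{e_i,e_i}I_1,I_1\Pi\rangle.$$
We have $\langle[Q,I_2],I_1I_2\Pi\rangle=2\langle Q,I_1\Pi\rangle$. So pairing (3.4) with $I_1I_2\Pi$ gives
$$\langle Q,I_1\Pi\rangle=\tfrac12\langle J_\theta+n\Omega_{Z,W},I_1I_2\Pi\rangle+\sum_i\langle\nabla^2_{e_i,I_1e_i}I_2,I_1I_2\Pi\rangle.$$
Substitute this in the previous formula. By the product rule and $\sum_i(\nabla_{e_i}I_1)e_i=0$, the second-derivative terms add up to $\mathcal D(\Pi)+\sum_i\langle\nabla_{e_i}\xi,e_i\rangle$. ∎

### 3.3. Averaging

Let $c^2$, with $c\ge0$, be the maximal sectional curvature of $R^V_x$. It does not depend on $x$. Fix a point $x_0$ and an orthonormal pair $(Z_0,W_0)$ at $x_0$ with $\sec(Z_0,W_0)=c^2$.

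Call a pair $(Z,W)$ at $x$ *admissible* if it is the image of $(Z_0,W_0)$ under a linear isometry $V_{x_0}\to V_x$ carrying $R^V_{x_0}$ to $R^V_x$. These isometries form a principal homogeneous space of a compact group. Let $\operatorname{Av}$ be the average over admissible pairs defined by its Haar measure.

The tensor fields $\operatorname{Av}(Z^{\otimes k}\otimes W^{\otimes l})$ are smooth. Indeed, in orthonormal frames they are equivariant functions of $R^V$, which ranges over a single $O(m)$-orbit. They are horizontally parallel, because horizontal parallel transport preserves $R^V$.

Since $\xi$ is polynomial in $(Z,W)$, it follows that
$$\operatorname{Av}\sum_i\langle\nabla_{e_i}\xi,e_i\rangle=\operatorname{div}(\operatorname{Av}\xi).$$
Lemma 2 therefore yields
$$\int_M\operatorname{Av}\langle\operatorname{Ric},\Pi\rangle=\int_M\operatorname{Av}\big(\mathcal A(\Pi)+\mathcal D(\Pi)\big).\tag{3.5}$$

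### 3.4. Types

Let $(Z,W)$ be an orthonormal pair with $\sec(Z,W)=c^2$. If $c=0$, put $r=2$. If $c>0$, put $r=3$ and $I_3=c^{-1}\Omega_{Z,W}$. Then $I_1,\dots,I_r$ are anticommuting orthogonal complex structures. They remain so when $Z,W$ are transported in parallel along horizontal curves.

For $S\subset\{1,\dots,r\}$, say that an endomorphism has *type $S$* if it anticommutes with $I_j$ for $j\in S$ and commutes with the other $I_j$. Conjugations by the $I_j$ are commuting orthogonal involutions, so:

- every endomorphism splits orthogonally into types, $A=\sum_SA^S$, and the components of a skew endomorphism are skew;
- the type of a product is the symmetric difference of the types;
- endomorphisms of nonempty type are traceless;
- $I_j$ has type $\{1,\dots,r\}\setminus\{j\}$.

Let $\eta_X$ be the average of $(\nabla_X\gamma)\gamma^{-1}$ over the signed monomials $\gamma=\pm I_1^{\epsilon_1}\cdots I_r^{\epsilon_r}$, $\epsilon_j\in\{0,1\}$. Replacing $\gamma$ by $I_j\gamma$ in this average gives
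$$\nabla_XI_j=[\eta_X,I_j]=2\sum_{S\ni j}\eta^S_XI_j.\tag{3.6}$$
Put $\tilde\eta_X=\eta_{I_1X}$. Norms and inner products of endomorphism-valued one-forms include a sum over $X=e_i$.

**The leaves are not flat.** Suppose $c=0$. Then $\Omega=0$ by (3.2), so $\mathcal A(1)=0$. By (3.6), the horizontal derivatives are
$$\nabla I_1=2(\eta^1+\eta^{12})I_1,\quad\nabla I_2=2(\eta^2+\eta^{12})I_2,\quad\nabla(I_1I_2)=2(\eta^1+\eta^2)I_1I_2.$$
Orthogonality of types gives
$$\mathcal D(1)=-2|\eta^1|^2-2|\eta^{12}|^2+2\langle\tilde\eta^{12},\eta^1I_1\rangle\le0.$$
Then (3.5) gives $\int_M\operatorname{tr}\operatorname{Ric}\le0$, a contradiction.

Hence $c>0$. Put
$$P=I_1I_2I_3,\qquad\Pi=\tfrac12(1-P).$$
The endomorphism $P$ is a symmetric involution commuting with each $I_j$, so $\Pi$ is an orthogonal projection. It vanishes exactly when $\Omega_{Z,W}=-cJ_ZJ_W$.

Insert (3.6) in Lemma 1 and compare types. For $\{j,k,l\}=\{1,2,3\}$ we get
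$$\eta^{123}_{I_jX}=\eta^j_XI_j,\qquad\eta^{jk}_{I_jX}=\eta^{jl}_XI_j.\tag{3.7}$$

**Lemma 3.** $\mathcal D(\Pi)\le0$.

*Proof.* By (3.6),
$$\begin{aligned}
\nabla I_1&=2(\eta^1+\eta^{12}+\eta^{13}+\eta^{123})I_1,\\
\nabla I_2&=2(\eta^2+\eta^{12}+\eta^{23}+\eta^{123})I_2,\\
\nabla(I_1I_2)&=2(\eta^1+\eta^2+\eta^{13}+\eta^{23})I_1I_2,\\
\nabla(I_1P)&=2(\eta^2+\eta^3+\eta^{12}+\eta^{13})I_1P,\\
\nabla(I_1I_2P)&=2(\eta^3+\eta^{13}+\eta^{23}+\eta^{123})I_1I_2P.
\end{aligned}$$
Since $\mathcal D(\Pi)=\frac12\mathcal D(1)-\frac12\mathcal D(P)$, orthogonality of types gives
$$\begin{aligned}
\mathcal D(\Pi)={}&-|\eta^1|^2-|\eta^{123}|^2+\langle\tilde\eta^{123},\eta^1I_1\rangle-\langle\tilde\eta^2,\eta^3I_1P\rangle\\
&-2|\eta^{12}\Pi|^2-2|\eta^{13}\Pi|^2+2\langle\tilde\eta^{12}\Pi,\eta^{13}\Pi I_1\rangle .
\end{aligned}$$
By (3.7), $|\eta^1|=|\eta^2|=|\eta^3|=|\eta^{123}|$. So each of the two lines is nonpositive by Cauchy–Schwarz. ∎

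**Lemma 4.** $\mathcal A(\Pi)\le-2c\operatorname{tr}\Pi$.

*Proof.* We have $I_1I_2\Pi=I_3\Pi$, so $\langle\Omega_{Z,W},I_1I_2\Pi\rangle=c\operatorname{tr}\Pi$. Also $|\theta|^2=\langle\Omega_{Z,W},J_\theta\rangle\le nc|\theta|$, whence
$$|\langle J_\theta,I_3\Pi\rangle|\le|\theta|\operatorname{tr}\Pi\le nc\operatorname{tr}\Pi.$$
So the first term of $\mathcal A(\Pi)$ is nonpositive.

For the second term, choose the basis $(Z_a)$ to contain $Z$ and $W$. We have $N_Z=0$ and $N_W=cP$, so these two vectors contribute $-2c\operatorname{tr}\Pi$. It remains to prove $\operatorname{tr}(\Pi N_U)\le0$ for $U\perp Z,W$.

Put $A=J_U$ and $B=\Omega_{Z,U}$. Then $A$ anticommutes with $I_1$ and $I_2$, and $B$ anticommutes with $I_1$. Because $\sec(Z,W)$ is maximal, $\langle R(Z,W)U,Z\rangle=0$. So by (3.2), $B$ also anticommutes with $I_3$. Thus
$$A=A^{12}+A^{123},\qquad B=B^{13}+B^{123}.$$
Identity (3.1) says $c\{I_3,A\}+\{B,I_2\}=0$, that is, $B^{13}=cA^{12}I_3I_2$. Only $A^{12}B^{13}$ has the right type to contribute to $\operatorname{tr}(\Pi I_1AB)$. Since $I_1I_3I_2=-P$ and $P\Pi=-\Pi$,
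$$\operatorname{tr}(\Pi N_U)=c\operatorname{tr}\big(\Pi(A^{12})^2I_1I_3I_2\big)=c\operatorname{tr}\big(\Pi(A^{12})^2\big)=-c\,|A^{12}\Pi|^2\le0.\qquad∎$$

### 3.5. End of the proof

By (3.5) and Lemmas 3 and 4, $\int_M\operatorname{Av}\langle\operatorname{Ric},\Pi\rangle\le0$. Since $\operatorname{Ric}>0$, continuity forces $\Pi=0$ for every admissible pair. So at each point there is a vertical plane on which
$$\Omega_{Z,W}=-cJ_ZJ_W\qquad(Z\perp W).\tag{3.8}$$

Suppose (3.8) holds on the plane spanned by an orthonormal pair $Z,W$. For unit $W'\perp Z$ close to $W$, the involution $\sec(Z,W')^{-1/2}J_ZJ_{W'}\Omega_{Z,W'}$ is close to $1$, hence equal to $1$. So the linear maps
$$W'\mapsto\Omega_{Z,W'},\qquad W'\mapsto J_ZJ_{W'}$$
on $Z^\perp$ have proportional values on an open cone. The second map is injective, so the factor is constant, and $\Omega_{Z,W'}=-cJ_ZJ_{W'}$ for all $W'\perp Z$.

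Thus (3.8) passes from a plane to every plane meeting it in a line, and therefore to all planes. This proves the second identity in (1.6). By (3.2) the leaves have constant curvature $c^2$.

The last step is a form of Hitchin's lemma [H, Lemma 6.8], which also underlies Kashiwada's theorem [K]. Now §3.4 applies to every orthonormal pair, with $P=1$. Types with $|S|$ odd anticommute with $P$, so they vanish. By (3.7),
$$\eta^{13}_X=\eta^{13}_{I_1I_2I_3X}=\eta^{12}_{I_2I_3X}I_1=\eta^{23}_{I_3X}I_2I_1=\eta^{13}_XI_3I_2I_1=-\eta^{13}_X.$$
So $\eta^{13}=0$, and then $\eta^{12}=0$ by (3.7). Now (3.6) gives $\nabla_XJ_Z=0$. This proves Theorem B. ∎

## 4. Proof of Theorem C

In this section $M$ need not be of H-type.

### 4.1. Integral identities

The identities of this subsection are equivalent to those used in [BK, BG]. For a smooth function $f$, let $u$ and $w$ be its horizontal and vertical gradients. Put $\sigma_Z=\nabla_Zu$ and $\sigma_a=\sigma_{Z_a}$. Let $h$ be the symmetric part of $X\mapsto\nabla_Xu$, and let $h_0$ be the trace-free part of $h$. The Ricci identity and (2.1) give
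$$\nabla_Xu=hX-\tfrac12J_wX,\qquad\langle\nabla_Xw,Z\rangle=\langle\sigma_Z,X\rangle,\qquad\nabla^2_{X,Z}u=\nabla^2_{Z,X}u,\tag{4.1}$$
$$\sum_i\langle\nabla^2_{e_i,Y}u,e_i\rangle=Y(Lf)+\langle\operatorname{Ric}u,Y\rangle+\sum_a\langle\sigma_a,J_aY\rangle.\tag{4.2}$$
With primes referring to a second function $f'$, it follows that
$$\begin{aligned}
\operatorname{div}(\nabla_uu)&=u(Lf)+|h|^2-\tfrac14|J_w|^2+\langle\operatorname{Ric}u,u\rangle+\textstyle\sum_a\langle\sigma_a,J_au\rangle,\\
\operatorname{div}(J_wu)&=\delta(u,w)+\tfrac12|J_w|^2+\textstyle\sum_a\langle\sigma_a,J_au\rangle,\\
\operatorname{div}(\nabla_{w'}u)&=w'(Lf)+\textstyle\sum_a\langle\sigma_a,\sigma'_a\rangle.
\end{aligned}$$

Let $\Delta_Vf=\operatorname{div}w$ be the leafwise Laplacian. The third identity shows that $\int Lf\,\Delta_Vf'=\int\sum_a\langle\sigma_a,\sigma_a'\rangle$ is symmetric in $f,f'$. So $L$ and $\Delta_V$ commute, as in [BB].

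The eigenspaces of $L$ are finite-dimensional and consist of smooth functions. We may therefore choose $f$ with
$$Lf=-\lambda f,\qquad\Delta_Vf=-\mu f,\qquad\|f\|=1,\qquad \lambda=\lambda_1,$$
where $\|\cdot\|$ is the $L^2$ norm. Put
$$x=-\int_M\sum_a\langle\sigma_a,J_au\rangle,\qquad y=-\int_M\delta(u,w).$$
Integration gives
$$\|u\|^2=\lambda,\qquad\|w\|^2=\mu,\qquad\sum_a\|\sigma_a\|^2=\lambda\mu,\qquad\tfrac12\|J_w\|^2=x+y,\tag{4.3}$$
$$\lambda^2=\|h\|^2+\int_M\langle\operatorname{Ric}u,u\rangle-\tfrac12(3x+y).\tag{4.4}$$

### 4.2. The sphere theorem

**Proposition 5.** *Suppose $Z\mapsto J_Z$ is injective at every point. Let $f$ be a nonconstant joint eigenfunction of $L$ and $\Delta_V$ with $h_0=0$ and $\sigma_Z=-tJ_Zu$ for a constant $t>0$. Then $M$ is a Hopf fibration.*

*Proof.* Multiplying $g|_V$ by a constant leaves $\nabla$ and $u$ unchanged and multiplies $J_Z$ by that constant. So we may assume $t=\frac12$. Scaling the whole metric does not change $t$, so we may also assume $Lf=-nf$. Then
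$$\nabla_Xu=-fX-\tfrac12J_wX,\qquad\nabla_Zu=-\tfrac12J_Zu,\qquad\langle\nabla_Xw,Z\rangle=-\tfrac12\langle J_Zu,X\rangle.\tag{4.5}$$
Define a symmetric endomorphism of $V$ by $EZ=\nabla_Zw+fZ$. The main task is to prove $E=0$.

*Step 1: $Ew=0$.* By (4.5), the function $f^2+|u|^2+|w|^2$ has zero horizontal derivative. Hence it is constant, and we normalize it to be $1$. Its derivative along $Z$ is $2\langle EZ,w\rangle$, so $Ew=0$. Equivalently, $f^2+|w|^2$ is constant on each leaf.

*Step 2: $\operatorname{tr}E=0$.* Let $p$ be a maximum point of $f$. There $u=0$ and $w=0$, and $f(p)=1$ because $f$ has mean zero. Differentiating (4.5) at $p$ gives
$$\nabla^2_{X,Z}u=\tfrac12J_ZX,\qquad\nabla^2_{Z,X}u=-\tfrac12J_{\nabla_Zw}X.$$
These agree by (4.1). So $J_{EZ}=0$ at $p$, and $E(p)=0$. If $\Delta_Vf=-\mu f$, then $\operatorname{tr}E=(m-\mu)f$. Thus $\mu=m$, and $\operatorname{tr}E=0$ everywhere.

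*Step 3: $E=0$.* Bochner's formula on the leaves gives
$$0=\tfrac12\Delta_V(f^2+|w|^2)=|E|^2+\operatorname{Ric}^V(w,w)-(m-1)|w|^2,\tag{4.6}$$
where $\operatorname{Ric}^V$ is the Ricci tensor of the leaves.

Work on the leaf through $p$. Since $df(p)=0$, the tensor $\nabla E$ at $p$ is the third covariant derivative of $f$, and it is totally symmetric. Along the leaf geodesic $\exp_p(\tau z)$ we have $w=-\tau z+O(\tau^2)$, so
$$0=\langle Ew,w\rangle=\tau^3\langle(\nabla_zE)z,z\rangle+O(\tau^4).$$
Hence $\nabla E=0$ at $p$, and $|E|^2=O(\tau^4)$. The $\tau^2$ term of (4.6) now gives $\operatorname{Ric}^V_p=(m-1)g$.

All the tensors $R^V_x$ are isometric, so $\operatorname{Ric}^V=(m-1)g$ on all of $M$. Then (4.6) gives $E=0$.

*Step 4: conclusion.* The Levi-Civita connection $D$ is given by
$$D_XY=\nabla_XY-\tfrac12T(X,Y),\qquad D_ZW=\nabla_ZW,$$
$$D_XZ=\nabla_XZ+\tfrac12J_ZX,\qquad D_ZX=\nabla_ZX+\tfrac12J_ZX.$$
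So (4.5) and $E=0$ say that $D(u+w)=-f\operatorname{Id}$. By Obata's theorem [O], $M$ is the unit sphere, and the leaves are great spheres.

If $m=1$, the unit vertical field is a Killing field. It is therefore given by a skew orthogonal matrix, and the foliation is the complex Hopf fibration.

If $m\ge2$, the leaves are compact and simply connected, so they are the fibres of a Riemannian submersion. By Escobales and Ranjan [E, R], a Riemannian submersion from a round sphere with connected totally geodesic fibres of positive dimension and codimension is a Hopf fibration. ∎

### 4.3. The equality case of (1.3)

Take $f$ as in §4.1. By (1.1), (4.3) and Cauchy–Schwarz,
$$x\le s\sqrt{\lambda\mu},\qquad y\le\beta\sqrt{\lambda\mu},\qquad\tfrac12\rho_2\mu\le x+y.$$
Hence $\sqrt\mu\le2(s+\beta)\sqrt\lambda/\rho_2$. Since $\|h\|^2=\|h_0\|^2+\lambda^2/n$, (4.4) gives
$$\begin{aligned}
\frac{n-1}n\lambda^2&\ge\|h_0\|^2+\rho_1\lambda-\tfrac12(3s+\beta)\sqrt{\lambda\mu}\\
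&\ge\rho_1\lambda-\frac{(s+\beta)(3s+\beta)}{\rho_2}\,\lambda .
\end{aligned}$$
This is (1.3).

Equality forces $h_0=0$, $\mu>0$, $x=s\sqrt{\lambda\mu}>0$ and $y=\beta\sqrt{\lambda\mu}$. Equality in the Cauchy–Schwarz bound for $x$ means $\sigma_Z=-tJ_Zu$ for a constant $t>0$. By Proposition 5, $M$ is a Hopf fibration. Hopf fibrations are Yang–Mills, so $y=0$ and hence $\beta=0$.

Conversely, a Hopf fibration of the unit sphere has $J_Z^2=-4|Z|^2$ and $\operatorname{Ric}=n+3m-1$. Its optimal constants are therefore $\rho_1=n+3m-1$, $\kappa=4m$, $\rho_2=4n$ and $\beta=0$, and (1.2) reads $\lambda_1\ge n$. Linear functions satisfy $Lf=-nf$, so equality holds. ∎

## 5. Proof of Theorem A

Theorem B applies; let $c$ be its constant.

### 5.1. The Ricci tensor

We recompute the Einstein constant found in [BGRV], because we also need $Q$. Since $m\ne3$, all traces $\operatorname{tr}(J_aJ_bJ_d)$ vanish. For distinct indices, conjugate by a fourth generator; otherwise the product is skew. So $\theta=0$.

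By (1.6) we have $F=0$, and (3.3) becomes
$$Q=-2I_1\big(\operatorname{Ric}-2(m-1)c\big).$$
As $Q$ is skew, $\operatorname{Ric}$ commutes with every $J_Z$. Equation (3.4) becomes $[Q,I_2]=-nc\,I_1I_2$. Therefore
$$\operatorname{Ric}=\rho_0:=\frac c4\big(n+8(m-1)\big),\qquad\sum_iR(e_i,J_Ze_i)|_H=-\frac{nc}2J_Z.\tag{5.1}$$
Since $\rho\le\rho_0$, it suffices to prove $\lambda_1\ge nc/2$.

### 5.2. The inequality

Take $f$ as in §4.1. Here $y=0$.

*Case $\mu>0$.* The leaves are complete and have constant curvature $c^2$. On a leaf where $f$ is not identically zero, $f$ lifts to an eigenfunction of the round $m$-sphere. So $\mu\ge mc^2$. By (4.3) and Cauchy–Schwarz,
$$\frac n2\mu=x\le\sqrt{\lambda\mu}\,\sqrt{m\lambda}.\tag{5.2}$$
Hence $\lambda\ge\frac n2\sqrt{\mu/m}\ge nc/2$.

*Case $\mu=0$.* We adapt Lichnerowicz's argument for Kähler manifolds. Now $w=0$, $\nabla_Zu=0$ and $\nabla_Xu=hX$. The Ricci identity and (5.1) give
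$$\sum_i(\nabla_{e_i}h)J_ae_i=\tfrac12\sum_iR(e_i,J_ae_i)u=-\frac{nc}4J_au.$$
Consequently
$$\operatorname{div}\Big(\sum_aJ_ahJ_au\Big)=\sum_a\operatorname{tr}(J_ahJ_ah)+\frac{mnc}4|u|^2\ge m\Big(\frac{nc}4|u|^2-|h|^2\Big).$$
Integrating, $\|h\|^2\ge nc\lambda/4$. Then (4.4) gives $\lambda\ge nc/4+\rho_0>nc/2$.

This proves (1.5).

### 5.3. The examples attain equality

The four families are H-type foliations, after scaling the fibres, by [BGRV, Table 1]. Each has the form $G/K'\to G/K$. Here $G/K$ is an irreducible compact symmetric space, and $K/K'$ is the unit sphere of a $K$-module $\mathbb R^{m+1}$.

Use the invariant inner product on $\mathfrak g$ for which long roots have squared length $2$. Let $C_G$ and $C_K$ denote Casimir eigenvalues. The Einstein constant of the base is $\rho=\frac12C_G(\mathfrak g)$.

Suppose a nontrivial irreducible $G$-module $\mathcal W$ contains $\mathbb R^{m+1}$, and let $v\in\mathbb R^{m+1}$ be a unit vector fixed by $K'$. Then $gK'\mapsto\langle gv,v\rangle$ is a nonconstant eigenfunction of $-L$, with eigenvalue $\lambda=C_G(\mathcal W)-C_K(\mathbb R^{m+1})$. The standard Casimir values are as follows.

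| $G/K$ | $(n,m)$ | $\mathcal W$ | $C_G(\mathcal W)$ | $C_K(\mathbb R^{m+1})$ | $\lambda$ | $\rho$ |
|---|---|---|---|---|---|---|
| Wolf space | $(4k,2)$ | $\mathfrak g$ | $2k+4$ | $4$ | $2k$ | $k+2$ |
| $Sp(k+2)/(Sp(k)\times Sp(2))$ | $(8k,4)$ | $\Lambda^2_0\mathbb C^{2k+4}$ | $2k+4$ | $4$ | $2k$ | $k+3$ |
| $Spin(9)/Spin(8)$ | $(8,7)$ | $\mathbb R^{16}$ | $9$ | $7$ | $2$ | $7$ |
| $F_4/Spin(9)$ | $(16,8)$ | $\mathbb R^{26}$ | $12$ | $8$ | $4$ | $9$ |

In every row $\lambda=2n\rho/(n+8(m-1))$, so equality holds in (1.5). Spectra of twistor fibrations were studied earlier in [AMP].

### 5.4. Equality for odd $m$

Assume equality in (1.5). Then $\rho=\rho_0$, $\lambda=nc/2$ and $\mu=mc^2$, and (5.2) is an equality. So $f$ lifts to a first spherical harmonic on each leaf, and
$$\nabla_Zw=-c^2fZ,\qquad\nabla_Zu=-cJ_Zu,\qquad\nabla_Xu=h_0X-\tfrac c2fX-\tfrac12J_wX.\tag{5.3}$$
Insert (5.3) and (1.6) in $\nabla^2_{X,Z}u=\nabla^2_{Z,X}u$. The terms containing $f$ and $w$ cancel, leaving
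$$\nabla_Zh_0=-cJ_Zh_0.$$
The left side is symmetric, so $h_0$ anticommutes with every $J_Z$.

Let $m\ge5$ be odd, and put $\nu=J_1\cdots J_m$, using a local orientation of $V$. This orthogonal endomorphism commutes with every $J_Z$ and anticommutes with $h_0$. It is parallel, because (1.6) gives $\nabla_X\nu=0$ and $\nabla_Z\nu=-\frac c2[J_Z,\nu]=0$.

*Case $m\equiv1\pmod4$.* Then $\nu^2=-1$ and $\langle\nu,J_a\rangle=0$, so $\sum_iT(e_i,\nu e_i)=0$. As for a Kähler structure, (2.2) gives $\sum_iR(e_i,\nu e_i)|_H=-2\rho\nu$. Hence
$$\sum_i\nabla^2_{e_i,\nu e_i}u=-\rho\,\nu u.\tag{5.4}$$
On the other hand, (5.3) and (4.1) give
$$\nabla^2_{X,Y}u=(\nabla_Xh_0)Y-\tfrac c2\langle u,X\rangle Y+\tfrac c2\sum_a\langle J_au,X\rangle J_aY.$$
Put $d=\sum_i(\nabla_{e_i}h_0)e_i$. Substituting the last formula in (5.4) and in (4.2) gives, respectively,
$$d=\big(\rho-\tfrac c2(m+1)\big)u,\qquad d=\big(\rho-\tfrac c2(n+3m-1)\big)u.$$
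So $u=0$, a contradiction.

*Case $m\equiv3\pmod4$.* Then $\nu^2=1$, and the eigenbundles $H^\pm$ of $\nu$ are parallel and invariant under every $J_Z$. Suppose both are nonzero. By (2.2), $R(X,Y)$ vanishes on $H^-$ for $X,Y\in H^+$.

Take orthonormal $Z,W$. Sum (2.5) over $(X,Y)=(e_i,J_Ze_i)$, where $(e_i)$ is an orthonormal basis of $H^+$, and restrict to $H^-$. Triple products of the $J_a$ are traceless on $H^+$, so we obtain $(\operatorname{rank}H^+)\,\Omega_{W,Z}|_{H^-}=0$. This contradicts (1.6).

Thus $\nu=\pm1$, and so $h_0=0$. By Proposition 5, $M$ is a Hopf fibration. Since $m\ge5$, it is the octonionic one. ∎
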